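\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Hessian equation]{A short proof of the solvability of Hessian equations on closed Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the complex Hessian equation is solvable on every closed Hermitian manifold. One application of the linear Alexandrov--Bakelman--Pucci inequality shows that the solutions are bounded and equicontinuous. The second order estimate is proved in coordinates adapted to one direction, where no product of the torsion with a third derivative appears. No Liouville theorem and no auxiliary Monge--Amp\`ere equation is used.
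\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed (compact, connected, without boundary) Hermitian manifold of complex dimension $n\ge2$, with Hermitian form
\[
\omega=\sqrt{-1}\sum_{i,j=1}^n g_{i\bar j}\,dz^i\wedge d\bar z^j .
\]
Fix $1\le k\le n$ and write $C_n^k$ for the binomial coefficient. The complex Hessian equation is
\begin{equation}\label{equation}
C_n^k\,\omega_u^k\wedge\omega^{n-k}=e^f\omega^n,\qquad \omega_u=\omega+\ddb u\in\Gamma_k(M),
\end{equation}
where the cone $\Gamma_k(M)$ is recalled in section 2.

For $k=n$ this is the Monge--Amp\`ere equation, solved by Yau \cite{Y} for K\"ahler metrics. For Hermitian metrics it was solved, up to adding a constant to $f$, by Tosatti--Weinkove \cite{TW1}, after work of Cherrier \cite{C} and Guan--Li \cite{GL}.

For $1<k<n$ and $\omega$ K\"ahler, Hou--Ma--Wu \cite{HMW} obtained the inequality
\begin{equation}\label{HMW}
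\sup_M|\p\bar\p u|_g\le C\big(1+\sup_M|\nabla u|_g^2\big).
\end{equation}
Dinew--Ko\l odziej \cite{DK} deduced a gradient bound from it by a blow-up argument and a Liouville theorem. The Hermitian case is due to D.~Zhang \cite{Z} and Sz\'ekelyhidi \cite{Sz}, who follow the same plan. Their proofs of \eqref{HMW} must absorb products of the torsion with third derivatives of $u$. For this, \cite{Z} adds a second logarithm to the auxiliary function, as in \cite{TW2}, and \cite{Sz} uses the second derivatives of a perturbed largest eigenvalue. Both proofs then treat two cases according to the size of the smallest eigenvalue, and in one case divide the indices into two groups.

Several recent papers avoid the Liouville theorem. On K\"ahler manifolds, Chu--Liu \cite{CL} combine \eqref{HMW} with a modulus of continuity, obtained from a sup-convolution and a stability estimate; see also the interpolation arguments in \cite{ZZ,HZZ}. On Hermitian manifolds, Guo--Song \cite{GS1} prove a stability estimate by solving an auxiliary Monge--Amp\`ere equation. They then bound the gradient by a maximum principle argument and quote \cite{Sz} for the second order estimate. Estimates under weaker assumptions on $f$ are given in \cite{GS2,JLZ}.

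The purpose of this paper is to give a simpler proof of the existence theorem itself.

\begin{theorem}[\cite{Z,Sz}]\label{main}
For every smooth real function $f$ on $M$ there is exactly one pair $(u,b)\in C^\infty(M,\mathbb R)\times\mathbb R$ such that
\begin{equation}\label{mainresult}
C_n^k\,\omega_u^k\wedge\omega^{n-k}=e^{f+b}\omega^n,\qquad \omega_u\in\Gamma_k(M),\qquad \sup_Mu=0.
\end{equation}
\end{theorem}

As usual, the continuity method reduces the theorem to \emph{a priori} estimates. We simplify these in two places.

The main one is the proof of \eqref{HMW}. The auxiliary function is of the type used in \cite{CW,HMW}. We compute with ordinary derivatives, in coordinates where the derivative of the metric in the maximizing direction vanishes. The products of torsion and third derivatives then never occur, and no eigenvalue has to be perturbed or differentiated. A single inequality, \eqref{theta} below, replaces both the two cases and the division of the indices.

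The other is the passage from \eqref{HMW} to a gradient bound. B\l ocki \cite{B} and Sz\'ekelyhidi \cite{Sz} derive the zero order estimate from the Alexandrov--Bakelman--Pucci (ABP) inequality. We observe that this argument, applied to $u-(1-\ve)v$ in place of $u$, also gives a stability estimate, and hence equicontinuity. The deduction of equicontinuity from stability is the one in \cite{GS1}, where it is credited to Cheng and Xu. The final interpolation step is that of \cite[Section 4]{CL}. As in \cite{DK,GS1}, compactness is used, so the gradient bound is not explicit.

Apart from textbook elliptic theory, we quote only the basic properties of $\sigma_k^{1/k}$ and, like the earlier proofs, the Evans--Krylov estimate. In particular the case $k=n$ is not assumed.

Section 2 contains the algebraic facts and the choice of coordinates. Section 3 proves the zero order estimate together with equicontinuity, and section 4 proves \eqref{HMW}. In section 5 we bound the gradient and prove Theorem \ref{main}.

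\section{preliminaries}

Subscripts on functions on $M$ denote ordinary partial derivatives in holomorphic coordinates, so they commute. We write $\Delta u=g^{i\bar j}u_{i\bar j}$ and $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$. Volumes and $L^p$ norms on $M$ refer to $\omega^n$.

\subsection{Elementary symmetric function}
For $\lambda\in\mathbb R^n$ put
\[
\sigma_k(\lambda)=\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k},\qquad
\Gamma_k=\{\lambda:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\},
\]
with $\sigma_0=1$ and $\sigma_{-1}=0$. In $\sigma_r(\lambda|i)$ and $\sigma_r(\lambda|ij)$ the indicated entries are set equal to zero. For any complex $n\times n$ matrix, $\sigma_k$ of its eigenvalues is the sum of its principal $k\times k$ minors, and we denote this polynomial by $\sigma_k$ too. We also write $\Gamma_k$ for the set of Hermitian matrices with eigenvalues in $\Gamma_k$. Let
\[
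F=\sigma_k^{1/k}.
\]
We use the following classical facts \cite{Ga,CNS}. Both for vectors and for Hermitian matrices, $\Gamma_k$ is an open convex cone, and $F$ is concave in $\Gamma_k$ and vanishes on $\p\Gamma_k$. Moreover $F_i:=\p F/\p\lambda_i>0$ in $\Gamma_k$. We set $\cF=\sum_iF_i$.

Near a matrix in $\Gamma_k$, the function $F$ is holomorphic in the matrix entries. Its complex bilinear second derivative is denoted by $D^2F$.

\begin{lemma}\label{algebra}
Let $\lambda\in\Gamma_k$ and $\Lambda=\diag(\lambda)$.
\begin{enumerate}
\item[(i)] $DF(\Lambda)[B]=\sum_iF_iB_{ii}$ for every complex matrix $B$. There are numbers $\gamma_{ij}\ge0$, $i\ne j$, independent of $B$, such that
\[
F_i-F_j=(\lambda_j-\lambda_i)\gamma_{ij},\qquad D^2F(\Lambda)[B,B^*]\le-\sum_{i\ne j}\gamma_{ij}|B_{ij}|^2 .
\]
\item[(ii)] $\sum_iF_i\lambda_i=F(\lambda)$, and $\sum_iF_iB_{ii}\ge F(B)$ for every matrix $B\in\Gamma_k$.
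\item[(iii)] $\cF\ge1$ and $F_1\cdots F_n\ge n^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are well known; we include the argument. Let $\gamma_{ij}=\frac1kF^{1-k}\sigma_{k-2}(\lambda|ij)$. Expanding the minors gives
\[
F(\Lambda+B)=F(\lambda_1+B_{11},\dots,\lambda_n+B_{nn})-\sum_{i<j}\gamma_{ij}B_{ij}B_{ji}+O(|B|^3).
\]
This yields the formula for $DF$, and
\[
D^2F(\Lambda)[B,B^*]=\sum_{i,j}\frac{\p^2F}{\p\lambda_i\p\lambda_j}B_{ii}\overline{B_{jj}}-\sum_{i\ne j}\gamma_{ij}|B_{ij}|^2 .
\]
By concavity, the first sum is nonpositive and $\gamma_{ij}\ge0$. The identity $\sigma_{k-1}(\lambda|i)-\sigma_{k-1}(\lambda|j)=(\lambda_j-\lambda_i)\sigma_{k-2}(\lambda|ij)$ completes (i).

Part (ii) follows from Euler's identity and $F(B)\le F(\Lambda)+DF(\Lambda)[B-\Lambda]$.

For (iii), apply (ii) to $B=I$ and to $B=\diag(1/F_1,\dots,1/F_n)$. In the second case $n\ge F(B)\ge(\det B)^{1/n}$, by the arithmetic--geometric mean inequality.
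\end{proof}

For a real $(1,1)$-form $\chi$, define $\sigma_k(\chi)$ and $F(\chi)$ by the eigenvalues of $\chi$ with respect to $\omega$. Then $\sigma_k(\chi)\,\omega^n=C_n^k\chi^k\wedge\omega^{n-k}$. The cone $\Gamma_k(M)$ consists of the forms whose eigenvalues lie in $\Gamma_k$ at every point. A smooth function $u$ is \emph{admissible} if $\omega_u\in\Gamma_k(M)$. In that case $\sigma_1(\omega_u)>0$, that is,
\begin{equation}\label{subharmonic}
\Delta u>-n .
\end{equation}

For admissible $u$, let $h=F(\omega_u)$ and let
\[
Lw=\frac{d}{dt}\Big|_{t=0}F(\omega_{u+tw})=F^{i\bar j}w_{i\bar j}
\]
be the linearized operator. At a point where $g_{i\bar j}=\delta_{ij}$ and $(u_{i\bar j})$ is diagonal, $Lw=\sum_iF_iw_{i\bar i}$. So Lemma \ref{algebra}(ii) gives
\begin{equation}\label{Lu}
Lu=h-\cF,\qquad Lv\ge-\cF\quad\text{for every admissible }v.
\end{equation}

\subsection{Coordinates adapted to one direction}
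The torsion prevents us from making all first derivatives of $g$ vanish at a point. It does not prevent this for the derivatives in one given direction. Other partial normalizations by a quadratic change of coordinates appear in \cite{GL,ST}.

\begin{lemma}\label{coordinates}
Let $e_1,\dots,e_n$ be a unitary basis of $T^{1,0}_{x_0}M$. There are holomorphic coordinates centered at $x_0$ such that, at $x_0$, we have $\p/\p z^i=e_i$ and
\begin{equation}\label{adapted}
\p_1g_{i\bar j}=\p_{\bar1}g_{i\bar j}=0\qquad\text{for all }i,j.
\end{equation}
All first and second derivatives of $g_{i\bar j}$ at $x_0$ are bounded in terms of $(M,\omega)$ only.
\end{lemma}

\begin{proof}
Fix a finite atlas in which $g$ is uniformly positive and bounded in $C^2$. An affine change of one of its charts gives coordinates $y$ centered at $x_0$ with $\p/\p y^i=e_i$ there. Let $\tilde g_{i\bar j}$ be the metric in these coordinates, put $c_{ip}=\frac{\p\tilde g_{i\bar p}}{\p y^1}(0)$, and define $z$ by
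\[
y^p=z^p-\tfrac12c_{1p}(z^1)^2-\sum_{i\ge2}c_{ip}z^1z^i .
\]
Then $\p_1\p_iy^p=-c_{ip}$ for all $i,p$. From $g_{i\bar j}=\tilde g_{p\bar q}\,\p_iy^p\,\overline{\p_jy^q}$ we get $\p_1g_{i\bar j}(0)=c_{ij}-c_{ij}=0$, and conjugation gives the rest of \eqref{adapted}. Both changes of coordinates have uniformly bounded coefficients, which proves the last assertion.
\end{proof}

\section{zero order estimate}

Fix $H\ge1$, and let $\cU_H$ be the set of admissible functions $u$ with $\sup_Mu=0$ and $F(\omega_u)\le H$. From now on, $C,C_0,C_1,\dots$ are positive constants depending only on $(M,\omega)$, $k$ and $H$.

\begin{theorem}\label{zero}
Every $u\in\cU_H$ satisfies $\sup_M|u|\le C_0$, and the family $\cU_H$ is equicontinuous.
\end{theorem}

Both assertions come from the following lemma.

\begin{lemma}\label{stability}
If $u\in\cU_H$, $v\le0$ is admissible and $0<\ve\le1$, then
\[
\sup_M(v-u)\le\ve\big(1+\sup_M|v|\big)+C\ve^{-2n}\|u-v\|_{L^1}.
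\]
\end{lemma}

\begin{proof}
We use the ABP inequality \cite[Theorem 9.1]{GT}. Let $\Omega\subset\mathbb R^N$ be a bounded domain, and let $(a^{\alpha\beta})$ be positive definite in $\Omega$ with determinant at least $\delta>0$. If $\phi\in C^2(\Omega)\cap C^0(\overline\Omega)$ satisfies $a^{\alpha\beta}\p_\alpha\p_\beta\phi\le H$ and vanishes on $\p\Omega$, then
\begin{equation}\label{ABP}
-\inf_\Omega\phi\le C(N)\,\diam(\Omega)\,H\,\big(|\Omega|/\delta\big)^{1/N}.
\end{equation}

Let $w=u-(1-\ve)v$ attain its minimum $m$ at $x_0$. Choose a closed coordinate ball $\{|z|\le r\}$ centered at $x_0$ on which $C^{-1}\omega\le\ddb|z|^2\le\omega$, with $r\le1$ depending only on $(M,\omega)$. On this ball put
\[
\phi=w-m+\ve(|z|^2-r^2).
\]
Then $\phi(x_0)=-\ve r^2$, and $\phi\ge0$ where $|z|=r$. Hence $\phi$ vanishes on the boundary of the component $\Omega$ of $\{\phi<0\}$ containing $x_0$. If $L$ is the linearized operator at $u$, then by \eqref{Lu}
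\[
L\phi\le(h-\cF)+(1-\ve)\cF+\ve\cF=h\le H .
\]
In the underlying real coordinates, the coefficient matrix of $L$ has determinant
\[
16^{-n}\big(\det F^{i\bar j}\big)^2=16^{-n}\big(F_1\cdots F_n/\det g_{i\bar j}\big)^2\ge C^{-1},
\]
by Lemma \ref{algebra}(iii). So \eqref{ABP}, with $N=2n$, gives $\vol(\Omega)\ge C^{-1}\ve^{2n}$.

Since $w=u-v+\ve v\le u-v$, we have $-m\ge\sup_M(v-u)$. In $\Omega$ we have $w<m+\ve$, and therefore
\[
v-u=-w+\ve v\ge\sup_M(v-u)-\ve\big(1+\sup_M|v|\big).
\]
Averaging this inequality over $\Omega$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $u\in\cU_H$. We first recall why $\|u\|_{L^1}\le C$. Cover $M$ by finitely many small coordinate balls $D$. Since $-u\ge0$ and $\Delta(-u)\le n$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\|u\|_{L^1(D)}\le C(1+\inf_D|u|)$. One of the balls contains a zero of $u$, and $\inf_{D'}|u|\le\|u\|_{L^1(D)}/\vol(D\cap D')$ whenever $D'$ meets $D$. The $L^1$ bound follows because $M$ is connected.

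Lemma \ref{stability} with $v=0$ and $\ve=1$ now gives $\sup_M|u|\le C_0$.

By \eqref{subharmonic} we have $\Delta e^u\ge e^{-C_0}|\nabla u|^2-n$, and by Stokes' theorem
\[
\int_M\Delta e^u\,\omega^n=n\int_Me^u\,\ddb(\omega^{n-1})\le C .
\]
Thus $\cU_H$ is bounded in $W^{1,2}$. By Rellich's theorem, every sequence in $\cU_H$ has a subsequence $u^{(j)}$ which is Cauchy in $L^1$. Lemma \ref{stability}, applied to two of its terms in both orders, gives
\[
\limsup_{j,l\to\infty}\ \sup_M|u^{(j)}-u^{(l)}|\le\ve(1+C_0)\qquad\text{for every }\ve\in(0,1].
\]
So the subsequence converges uniformly. Hence $\cU_H$ is precompact in $C^0(M)$, and in particular equicontinuous.
\end{proof}

\section{second order estimate}

In this section and the next we consider admissible solutions of
\begin{equation}\label{loceq}
F(\omega_u)=h,\qquad \sup_Mu=0,\qquad\text{where }\ \|h\|_{C^2(M)}\le H .
\end{equation}
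They belong to $\cU_H$, so $-C_0\le u\le0$.

\begin{theorem}\label{second}
Every admissible solution of \eqref{loceq} satisfies
\[
\sup_M|\p\bar\p u|_g\le CK,\qquad\text{where }\ K=1+\sup_M|\nabla u|^2 .
\]
\end{theorem}

\begin{proof}
Let $\rho=|\nabla u|^2$ and
\[
\Phi=\frac{\rho}{48K}+\frac12(A-u)^2 .
\]
The constant $A\ge1$ will be fixed after \eqref{final}, and until then no constant depends on it. Suppose that $e^{\Phi}u_{i\bar j}\xi^i\overline{\xi^j}$, as a function of unit vectors $\xi\in T^{1,0}M$, is largest at $e_1\in T_{x_0}^{1,0}M$. Then $e_1$ is an eigenvector for the largest eigenvalue of $\ddb u$ at $x_0$. Complete it to a unitary basis of eigenvectors and take the coordinates of Lemma \ref{coordinates}. At $x_0$,
\[
g_{i\bar j}=\delta_{ij},\qquad u_{i\bar j}=\mu_i\delta_{ij},\qquad \mu_1\ge\dots\ge\mu_n,\qquad\lambda_i=1+\mu_i .
\]
In view of \eqref{subharmonic} and $0\le\Phi\le1+(A+C_0)^2$, it suffices to prove $\mu_1\le CK$. We may assume $\mu_1\ge1$, and then \eqref{subharmonic} gives $|\mu_i|\le2n\mu_1$.

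Since $g_{1\bar1}^{-1/2}\p/\p z^1$ is a unit vector field, the smooth function
\[
Q=\log u_{1\bar1}-\log g_{1\bar1}+\Phi
\]
has a local maximum at $x_0$. We evaluate everything at $x_0$, and write
\[
X_i=\frac{u_{1\bar1i}}{\mu_1},\qquad s_i=\Big(\sum_p\big(|u_{pi}|^2+|u_{p\bar i}|^2\big)\Big)^{1/2},\qquad S=\sum_iF_is_i^2 .
\]
Note that $|\mu_i|\le s_i$, that $\sum_iF_is_i\le\sqrt{\cF S}$, and that $\cF\ge1$. In terms of the matrices $U=(u_{i\bar j})$ and $G=(g_{i\bar j})$, the equation near $x_0$ reads
\begin{equation}\label{matrix}
F(I+UG^{-1})=h .
\end{equation}

\medskip
\noindent\textbf{Step 1: the term $\log u_{1\bar1}$.}
Let $B=\p_1U$. Because of \eqref{adapted},
\[
\p_1(UG^{-1})=B,\qquad\p_{\bar1}(UG^{-1})=B^*,\qquad\p_1\p_{\bar1}(UG^{-1})=\p_1\p_{\bar1}U-U\,\p_1\p_{\bar1}G .
\]
Applying $\p_1\p_{\bar1}$ to \eqref{matrix} therefore gives
\[
Lu_{1\bar1}=-D^2F[B,B^*]+\sum_iF_i\mu_i\,\p_1\p_{\bar1}g_{i\bar i}+h_{1\bar1}.
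\]
Put $\gamma_1=0$ and $\gamma_i=\gamma_{i1}$ for $i\ge2$. Since $B_{i1}=u_{i\bar11}=\mu_1X_i$, Lemma \ref{algebra}(i) yields
\[
Lu_{1\bar1}\ge\mu_1^2\sum_i\gamma_i|X_i|^2-C\mu_1\cF .
\]
As $L\log u_{1\bar1}=\mu_1^{-1}Lu_{1\bar1}-\sum_iF_i|X_i|^2$ and $|L\log g_{1\bar1}|\le C\cF$, we obtain
\begin{equation}\label{log}
L(\log u_{1\bar1}-\log g_{1\bar1})\ge-\sum_i\theta_iF_i|X_i|^2-C\cF,
\end{equation}
where $\theta_i=\max\{0,\,1-\mu_1\gamma_i/F_i\}\in[0,1]$. We claim that
\begin{equation}\label{theta}
\theta_i^2F_i\le\frac{4S}{\mu_1^2}\qquad\text{for every }i .
\end{equation}
We may assume $\theta_i>0$, that is, $\mu_1\gamma_i<F_i$. By Lemma \ref{algebra}(i), $F_i-F_1=(\mu_1-\mu_i)\gamma_i\ge0$. Hence $\theta_iF_i=F_i-\mu_1\gamma_i=F_1-\mu_i\gamma_i$, and
\[
\mu_1\theta_iF_i\le F_1\mu_1+F_i|\mu_i|\le\sqrt{F_1S}+\sqrt{F_iS}\le2\sqrt{F_iS}.
\]
This proves \eqref{theta}.

\medskip
\noindent\textbf{Step 2: the term $\Phi$.}
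Applying $\p_p$ to \eqref{matrix} gives
\[
|Lu_p|=\Big|h_p+\sum_iF_i\mu_i\,\p_pg_{i\bar i}\Big|\le C+C\sqrt{\cF S}.
\]
Differentiating $\rho=g^{p\bar q}u_pu_{\bar q}$, we find
\begin{align*}
\rho_i&=\sum_p(u_{pi}u_{\bar p}+u_pu_{\bar pi})+O(K),\\
\rho_{i\bar i}&=s_i^2+2\operatorname{Re}\sum_pu_{\bar p}u_{pi\bar i}+O(\sqrt K\,s_i+K),
\end{align*}
where the errors are the terms in which $g^{p\bar q}$ is differentiated. The first line gives $|\rho_i|\le\sqrt{2K}\,s_i+CK$, so
\begin{equation}\label{drho}
\sum_iF_i|\rho_i|^2\le4KS+CK^2\cF .
\end{equation}
The second line and the bound on $Lu_p$ give
\[
L\rho\ge S-C\sqrt{K\cF S}-CK\cF\ge\tfrac12S-CK\cF .
\]
Write $a=A-u(x_0)\in[A,A+C_0]$. Using \eqref{Lu}, we conclude that
\begin{equation}\label{LPhi}
L\Phi\ge\frac{S}{96K}+\sum_iF_i|u_i|^2+(a-C)\cF-ah .
\end{equation}

\medskip
\noindent\textbf{Step 3: the maximum principle.}
The condition $Q_i=0$ says that
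\[
X_i=au_i-\frac{\rho_i}{48K}+\p_ig_{1\bar1}.
\]
By \eqref{drho} and $\theta_i\le1$, it follows that
\[
\sum_i\theta_iF_i|X_i|^2\le3a^2\sum_i\theta_iF_i|u_i|^2+\frac{S}{192K}+C\cF .
\]
Now $3a^2\theta_i\le1+\frac94a^4\theta_i^2$, so \eqref{theta} gives
\begin{equation}\label{third}
\sum_i\theta_iF_i|X_i|^2\le\sum_iF_i|u_i|^2+\frac{9a^4K}{\mu_1^2}S+\frac{S}{192K}+C\cF .
\end{equation}
Combining \eqref{log}, \eqref{LPhi} and \eqref{third}, we arrive at
\begin{equation}\label{final}
0\ge LQ\ge\Big(\frac1{192K}-\frac{9a^4K}{\mu_1^2}\Big)S+(a-C_1)\cF-ah .
\end{equation}
Fix $A=C_1+1$. We may assume $\mu_1\ge60a^2K$, since otherwise the proof is finished. Then $9a^4K/\mu_1^2\le1/(400K)$, and \eqref{final} implies
\[
\frac{S}{400K}+\cF\le ah\le C .
\]
By Lemma \ref{algebra}(iii), $F_1\ge n^{-n}\cF^{1-n}\ge C^{-1}$. Hence $\mu_1^2\le S/F_1\le CK$, and so $\mu_1\le CK$.
\end{proof}

\section{gradient estimate and proof of the main theorem}

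\begin{theorem}\label{gradient}
Every admissible solution of \eqref{loceq} satisfies
\[
\sup_M|\nabla u|+\sup_M|\p\bar\p u|_g\le C .
\]
\end{theorem}

\begin{proof}
We use the interior gradient estimate for the fixed linear operator $\Delta$. There is $r_0>0$, depending only on $(M,\omega)$, such that for $x\in M$ and $0<r\le r_0$,
\[
|\nabla u|(x)\le C\Big(\frac1r\sup_{B_r(x)}|u-u(x)|+r\sup_{B_r(x)}|\Delta u|\Big).
\]
This is the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p>2n$, followed by the Sobolev embedding, on the ball rescaled to unit size.

Let $P=\sup_M|\nabla u|$; we may assume $P\ge1$. By Theorem \ref{zero}, the functions in $\cU_H$ have a common nondecreasing modulus of continuity $\eta$, with $\eta(r)\to0$ as $r\to0$. With Theorem \ref{second} we get
\[
P\le C_2\Big(\frac{\eta(r)}r+rP^2\Big)\qquad\text{for }0<r\le r_0 .
\]
Fix $r_1\in(0,r_0]$ with $\eta(r_1)<1/(4C_2^2)$, and let $r=1/(2C_2P)$. If $r\le r_1$, then $P\le2C_2^2\eta(r)P+P/2<P$, which is impossible. Hence $P<1/(2C_2r_1)$, and Theorem \ref{second} bounds $\p\bar\p u$.
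\end{proof}

The rest is the standard continuity method. We use the Evans--Krylov estimate in the form proved by Tosatti--Wang--Weinkove--Yang \cite{TWWY}: an admissible solution of $\sigma_k(\omega_u)=e^\psi$ satisfies $\|u\|_{C^{2,\alpha}}\le C'$, where $\alpha\in(0,1)$ and $C'$ depend only on $(M,\omega)$, $k$, and upper bounds for $\sup_M|u|$, $\sup_M|\p\bar\p u|_g$ and $\|\psi\|_{C^2}$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=a^{i\bar j}\p_i\p_{\bar j}$ be an operator on $M$ with smooth positive definite coefficients. For $w\in C^2(M)$ we have $Ew\le0$ at a maximum of $w$ and $Ew\ge0$ at a minimum. Together with the strong maximum principle, this shows:
\begin{equation}\label{mp}
Ew\text{ vanishes somewhere, and if $Ew$ is constant then so is $w$.}
\end{equation}
If $u$ and $v$ are admissible, so is the segment joining them. Integrating the linearization of $\log\sigma_k$ along it gives an operator $E$ of this kind with
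\begin{equation}\label{difference}
\log\sigma_k(\omega_u)-\log\sigma_k(\omega_v)=E(u-v).
\end{equation}

If $(u,b)$ and $(v,b')$ both solve \eqref{mainresult}, then $E(u-v)=b-b'$. By \eqref{mp} and the normalization, $b=b'$ and $u=v$. This proves uniqueness.

For existence, put $f_t=tf+(1-t)\log C_n^k$. Let $T$ be the set of $t\in[0,1]$ for which there are an admissible function $u^t$ and a number $b_t$ with
\[
\log\sigma_k(\omega_{u^t})=f_t+b_t,\qquad\sup_Mu^t=0 .
\]
The pair $(0,0)$ shows that $0\in T$.

\emph{The set $T$ is open.} Let $t\in T$. Near $(u^t,b_t)$, consider the map
\[
C^{2,1/2}(M)\times\mathbb R\to C^{0,1/2}(M)\times\mathbb R,\qquad(u,b)\mapsto\Big(\log\sigma_k(\omega_u)-b,\ \int_Mu\,\omega^n\Big).
\]
Its derivative at $(u^t,b_t)$ has the form $(w,c)\mapsto(Ew-c,\int_Mw\,\omega^n)$, which is injective by \eqref{mp}. It is a compact perturbation of the isomorphism $(w,c)\mapsto(Ew-w,c)$, so it is invertible. The inverse function theorem gives solutions for all nearby parameters. Their eigenvalues lie in $\Gamma_k$ because $\Gamma_k$ is open, and they are smooth by elliptic regularity. We normalize them by subtracting their suprema.

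\emph{The set $T$ is closed.} For $t\in T$, \eqref{difference} with $v=0$ and \eqref{mp} show that $f_t+b_t-\log C_n^k$ vanishes somewhere. Thus $|b_t|\le\sup_M|f-\log C_n^k|$. So $u^t$ solves \eqref{loceq} with $h=e^{(f_t+b_t)/k}$ and with $H$ independent of $t$. Theorems \ref{zero} and \ref{gradient} bound $u^t$ and $\p\bar\p u^t$ uniformly. Since $\sigma_k(\omega_{u^t})$ has a uniform positive lower bound, the eigenvalues of $\omega_{u^t}$ stay in a compact subset of $\Gamma_k$, and the equation is uniformly elliptic. The Evans--Krylov and Schauder estimates now bound all derivatives of $u^t$ uniformly. By the Arzel\`a--Ascoli theorem, $T$ is closed.

Hence $T=[0,1]$, and the solution for $t=1$ satisfies \eqref{mainresult}.
\end{proof}

\end{document}
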